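\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\F}{{\cal F}}
\newcommand{\E}{{\cal E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\Large\bf On the existence of energy-conserving normalizations\\[1mm]
of Killing vectors in two-dimensional gravity}

\bigskip\bigskip
{\bf Abstract}
\end{center}
We show that, if the static fields to which matter couples depend on $k$ parameters, the energy balance of two-dimensional gravity contains $\lfloor k/2\rfloor$ work terms that no normalization of the Killing vector can remove. An energy-conserving normalization thus exists if and only if $k\le1$. This holds for covariant Lagrangians of any order, under conditions that we verify for large classes of them. For shock waves of finite strength in second-order dilaton theories, we find all the normalizations, and all the rules for combining the ``in'' and ``out'' energies, that conserve energy. The corresponding Hawking temperatures are also obtained.
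\end{titlepage}

In many two-dimensional models of gravity the metric at infinity depends on the mass of the black hole, so there is no evident unit of Killing time. Cruz, Fabbri and Navarro-Salas \cite{CFN} proposed to let energy conservation decide. In one solvable model they found that the energy of a shock wave equals the change in mass when the Killing vector has a certain mass-dependent norm at infinity, and they concluded that no other choice is possible. Their vector is the analogue of Kodama's \cite{Kodama}. Such a vector, with its mass function, is known in all two-derivative theories with one dilaton \cite{Mann,GKV}, where it also gives a consistent first law \cite{YZ}. It is known as well in an ``integrable'' subclass of the theories with second-order field equations \cite{KMT}.

For a general Lagrangian one has a formula for the variation of the energy \cite{IW} and a condition for its integrability \cite{WZ}. When the condition fails, it is common to look for solution-dependent generators that restore it \cite{HSJ,RZ}. This has recently been formulated as a Frobenius problem \cite{GSTV}, and it has been solved by rescaling the Killing vector for a two-parameter family of black holes \cite{Li}. As far as we know, it has not been determined which theories admit such a rescaling. In this note we determine them, first for weak matter and Lagrangians of any order, and then for shock waves of finite strength in all second-order dilaton theories.

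It is helpful to have the example of \cite{CFN} in mind. Its gravitational action is
\be
I={1\over2}\int d^2x\sqrt{-g}\left[R\phi+{\beta e^{\beta\phi}\over e^{\beta\phi}-1}(\nabla\phi)^2+{4\lambda^2\over\beta}e^{\beta\phi}(e^{\beta\phi}-1)\right],\label{model}
\ee
where the overall factor reproduces the energy units of \cite{CFN}, and matter consists of free massless scalars. The black holes are labelled by a constant $C$, and we set
\be
M={C-\lambda^2\beta\over\lambda\beta^2}\>,\qquad y=\sqrt{1+\beta M/\lambda}\>.\label{My}
\ee
If the Killing vector $\xi$ has unit norm at infinity, the observers on the two sides of a shock wave assign to it the energies
\be
E_{in}={M_{out}-M_{in}\over y_{in}}\>,\qquad E_{out}={M_{out}-M_{in}\over y_{out}}\>.\label{two}
\ee
Neither satisfies the conservation law
\be
E=f(out)-f(in)\label{law}
\ee
for any function $f$ of the static solution. If instead $\xi^2\to-y^2$, both energies equal $M_{out}-M_{in}$.

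Let us now ask whether (\ref{law}) can be arranged in an arbitrary theory, even to first order in the matter. Let $L$ be a generally covariant Lagrangian density, depending smoothly on the metric, on other tensor fields and on finitely many of their derivatives. We write $\Phi^I$ for the components of all these fields and $\E_I=0$ for their equations, whose solutions we call vacua. A configuration is static if it does not depend on $t$, with $\xi=\partial_t$ timelike. We work on an interval of the spatial coordinate $x$, and a prime denotes $d/dx$.

Replacing $\xi$ by $s\xi$ multiplies $\Phi^I$ by $s^{w_I}$, where $w_I$ is the number of lower minus the number of upper $t$ indices. A smooth family of static vacua, with all their normalizations, therefore has the form
\be
\Phi^I=s^{w_I}\,\Phi_0^I(x;z)\>,\qquad (z,s)\in\hat\F=\F\times{\mathbb R}_+\>,
\ee
where $\F$ is a finite-dimensional parameter space. A choice of normalization is a positive function $s(z)$. The generator of rescalings, $Z=s\partial_s$, acts on the fields as the Lie derivative along $t\partial_t$.

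We probe these vacua with weak static bodies. A body is a source $J_I(x)$ of compact support in the linearized equations $\delta\E_I=-J_I$. It couples to the metric and to a chosen, possibly empty, set of neutral scalars $\varphi^i$. We call these the visible fields. On the background $ds^2=-A^2dt^2+dx^2$, a body with density $\rho$ and pressure $\Pi$ has
\be
J\cdot\delta\Phi=-\rho\,\delta A+{1\over2}A\Pi\,\delta g_{xx}+J_i\,\delta\varphi^i\>,\qquad E=\int dx\,A\rho\>.\label{body}
\ee
We admit every such source that obeys the equilibrium condition
\be
(A\Pi)'=-\rho A'+J_i\,\varphi^{i\,\prime}\>,\label{equil}
\ee
which says that $\int J\cdot{\cal L}_\zeta\Phi\,dx=0$ for all vector fields $\zeta(x)$.

For (\ref{law}) to be a statement about the family $\F$, the family must be large enough to accommodate the bodies, and it must contain no directions that they cannot produce. We therefore assume the following.
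\begin{itemize}
\item[(a)] For each body the linearized equations have a static solution that vanishes on its left and that equals, on its right, a tangent vector $U_J$ to $\hat\F$, up to a $t$-independent gauge transformation. We call $U_J$ a jump.
\item[(b)] The jumps, together with $Z$, span the tangent space of $\hat\F$.
\end{itemize}
Both conditions will be examined below. We also leave out the degenerate backgrounds on which every body has zero energy.

Let $W$ be the space of tangent vectors to $\hat\F$ that change the visible fields only by some ${\cal L}_\zeta$ with $\zeta=\zeta(x)$. We write its codimension as $k+1$ and take it to be constant. One of these $k+1$ directions is the normalization, so $k$ is the number of parameters on which the visible fields depend. For minimally coupled matter it simply counts the parameters of the metric.

The bodies detect precisely these parameters, in the sense that
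\be
Y\in W\quad\Longleftrightarrow\quad\int dx\,J\cdot Y=0\ \hbox{ for every body}\>.\label{detect}
\ee
The implication from left to right is (\ref{equil}). For the converse, use a vector $\zeta(x)$ to set $\delta_Yg_{xx}=\delta_Yg_{tx}=0$. The functions $\rho$ and $J_i$ are arbitrary except for the single condition $\int(-\rho A'+J_i\varphi^{i\,\prime})dx=0$, which makes the solution $\Pi$ of (\ref{equil}) compactly supported. Hence $(\delta_YA,\delta_Y\varphi^i)$ is a constant multiple of $(A',\varphi^{i\,\prime})$, and this is a translation.

To relate the energy of a body to its jump, we regard the static equations as a mechanical system in which $x$ plays the role of time. For static fields, integration by parts gives
\be
\delta L=\E_I\,\delta\Phi^I+\vartheta'\>,\qquad
\vartheta=\sum_{j,l\ge0}\left[\left(-{d\over dx}\right)^{j}{\partial L\over\partial\Phi^{I(j+l+1)}}\right]\delta\Phi^{I(l)}\>,
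\ee
where $\Phi^{I(l)}$ is the $l$-th derivative. Put $\Omega(\delta_1,\delta_2)=\delta_1\vartheta(\delta_2)-\delta_2\vartheta(\delta_1)$. Since two variations of $L$ commute,
\be
\Omega(\delta_1,\delta_2)'=\delta_2\E\cdot\delta_1\Phi-\delta_1\E\cdot\delta_2\Phi\>.\label{green}
\ee
On vacua $\Omega$ is thus independent of $x$, and it defines a closed two-form on $\hat\F$. It vanishes on gauge modes, because it is local in the gauge parameter and the parameter can be cut off in $x$. Now take for $\delta_1$ the solution in (a) and for $\delta_2$ any tangent vector $Y$. Integrating (\ref{green}) across the body we get
\be
\Omega(U_J,Y)=\int dx\,J\cdot Y\>.\label{recip}
\ee

The normalization enters at this point. Since $L$ is a scalar density, the rescaling $\Phi^I\to s^{w_I}\Phi^I$ multiplies $L$, and therefore $\vartheta$ and $\Omega$, by $s$. It follows that ${\cal L}_Z\Omega=\Omega$, and the one-form $\theta=\Omega(Z,\cdot)$ satisfies
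\be
d\theta=\Omega\>,\qquad\theta(Z)=0\>,\qquad{\cal L}_Z\theta=\theta\>.
\ee
The last two relations mean that $\theta=s\,\theta_0$, with $\theta_0$ a one-form on $\F$. By (\ref{body}) we have $J\cdot Z=-A\rho$, so the choice $Y=Z$ in (\ref{recip}) yields
\be
E=s\,\theta_0(U_J)\>.\label{energy}
\ee
In particular $\theta_0\ne0$. By (b), the law (\ref{law}) holds to first order for all bodies if and only if $s(z)\theta_0=df$. The normalization has to be an integrating factor of $\theta_0$.

Whether such a factor exists depends on the rank of $\Omega$, which we can now compute. By (\ref{detect}) and (\ref{recip}), $W$ consists of the vectors that are $\Omega$-orthogonal to all the jumps. By (b), a vector lies in the kernel of $\Omega$ exactly when it is orthogonal to the jumps and to $Z$. Hence
\be
\ker\Omega=W\cap\ker\theta\>.
\ee
This space has codimension $k+1$ or $k+2$. The rank of a two-form is even, so it must equal $2n+2$, where
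\be
n=\lfloor k/2\rfloor\>.
\ee
Thus $\Omega^{n+2}=0$, while $\Omega^{n+1}$ is a volume form on the quotient by $\ker\Omega$. The vector $Z$ is not in the kernel, because $\theta\ne0$. Contracting both powers with $Z$, and using $\theta\wedge\Omega^j=s^{j+1}\theta_0\wedge(d\theta_0)^j$, we find
\be
\theta_0\wedge(d\theta_0)^{n}\ne0\>,\qquad\theta_0\wedge(d\theta_0)^{n+1}=0\>.\label{pfaff}
\ee
Pfaff's theorem \cite{BCG} states that a one-form obeying (\ref{pfaff}) on an open set has, near each point, a positive multiple of the form
\be
s(z)\,\theta_0=df-\sum_{i=1}^{n}\Psi_i\,dQ_i\>,\label{work}
\ee
with $f,\Psi_i,Q_i$ independent functions. No normalization allows a shorter sum. Indeed, if $\alpha=s(z)\theta_0$ had this form with fewer than $n$ terms, then $(d\alpha)^n=0$. But $\alpha\wedge(d\alpha)^n=s^{n+1}\theta_0\wedge(d\theta_0)^n$, which does not vanish. Finally, when $n=0$, another multiple $N\,df$ is closed exactly when $N$ is locally a function of $f$. We have reached our first result.

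\medskip\noindent
{\it Under the assumptions above, the least number of work terms $\Psi_i\,\delta Q_i$ in the energy balance, over all normalizations of the Killing vector, is exactly $\lfloor k/2\rfloor$. A normalization obeying (\ref{law}) to first order exists locally if and only if $k\le1$. It is then unique up to an arbitrary positive function of the mass.}
\medskip

Condition (b) is automatic when the visible fields distinguish the solutions, that is, when $W=0$. This is the case for a non-redundant family in any purely metric theory, or in any theory of the metric and scalars in which all the scalars are visible. Then (\ref{detect}) and (\ref{recip}) show that the covectors $\Omega(U_J,\cdot)$ span the cotangent space. Hence the jumps span the tangent space and $\Omega$ is nondegenerate. In this case $k=\dim\F$ is necessarily odd, and $\theta_0$ is a contact form, as far from having an integrating factor as a one-form can be. The passage from a scaling symmetry to a contact structure is familiar in mechanics and cosmology \cite{Sloan}. Here the scale is the normalization of $\xi$, and the contact form is the energy of matter.

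Condition (a) holds in any parity-invariant theory of the metric and scalars whose static equations for $A$ and the scalars can be solved for the highest derivatives. These equations then form a first-order system in, say, $2r$ variables. The $tx$ equation is empty, and by the Bianchi identity the $xx$ equation sets a first integral to zero. Consider a solution at which this integral has a nonzero differential and $Z$ is not a translation. Let $\hat\F$ consist of all the nearby vacua and their rescalings, modulo translations, so that $\dim\F=2r-3$. For any body, the linearized equations for $A$ and the scalars have a unique solution that vanishes on the left. The Bianchi identity and (\ref{equil}) make $\delta\E^{xx}+J^{xx}$ constant, hence zero. On the right the solution is therefore tangent to the constraint surface, which proves (a). Three examples show the scope of the result.
\begin{itemize}
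\item For $L=\sqrt{-g}\,R\,\Box^mR$ the static Lagrangian is, up to a total derivative, quadratic in $A^{(m+2)}$ with a nonzero coefficient. Thus $r=m+2$ and $k=2m+1$. Minimally coupled bodies require exactly $m$ work terms, so every value of $n$ occurs.
\item For $L=\sqrt{-g}\,[D(\varphi)R+H_{ij}(\varphi)\nabla\varphi^i\cdot\nabla\varphi^j+V(\varphi)]$ with $\nu$ visible scalars, the static Lagrangian is $2A'D'+A(H_{ij}\varphi^{i\,\prime}\varphi^{j\,\prime}+V)$. If its kinetic matrix is invertible, then $r=\nu+1$ and $k=2\nu-1$. There are $\nu-1$ work terms, and (\ref{law}) can be arranged only for a single dilaton.
\item In the model (\ref{model}), let one free scalar $\chi$ have a static gradient, and let the bodies couple only to the metric and to $\phi$. The form $\Omega$ is the nondegenerate one of the previous example with $\nu=2$. The $xx$ equation determines $\chi^{\prime\,2}$ from the visible fields, so $W$ is spanned by the shift of $\chi$, and $k=2$. The jumps form the $\Omega$-complement of $W$, that is, the variations that preserve the momentum $A\chi'$. Since $Z$ changes this momentum, (b) holds. On these backgrounds the model has no energy-conserving normalization.
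\end{itemize}
Work terms associated with scalar charges are well known in particular theories \cite{GKK}. Our result counts them in general and shows that no change in the unit of time can lower the count.

We have imposed no energy condition on the bodies. Suppose, however, that some visible scalar has a nowhere vanishing gradient, as the radius does in a spherical reduction. Then (\ref{equil}) can be solved for its source, and $\rho$ and $\Pi$ are free. Every body is then the difference of two bodies with $\rho\ge|\Pi|$, and by linearity these alone lead to the same conclusions.

The form $\theta$ is not peculiar to static bodies. In two dimensions the identity of Iyer and Wald \cite{IW} reads $\omega(\delta\Phi,{\cal L}_\eta\Phi)=dh_\eta$, where $\omega$ is the symplectic current and $h_\eta=\delta Q_\eta-\eta\cdot\Theta$ is linear in the vector $\eta$ and its derivatives. For static variations and $\eta=t\xi$ we have ${\cal L}_\eta\Phi=Z$, and $h_\eta$ equals $t\,h_\xi$ plus a term independent of $t$. With the orientation $dt\wedge dx$ one has $\omega_t=-\Omega$, so the $t$ component of the identity gives
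\be
\theta=h_\xi\>.\label{IW}
\ee
The relation $d\theta=\Omega$ is therefore the curl formula of \cite{WZ}. Moreover, in the presence of a weak source $dh_\xi$ is the dual of its energy current \cite{BB}. Hence (\ref{energy}) also holds for any weak time-dependent flux that separates two static members of the family.

Weak matter leaves one function of the mass undetermined, and we turn to shock waves of finite strength to see what fixes it. Consider the general theory of a metric and one dilaton with second-order equations, with massless matter minimally coupled. Writing $X=(\nabla\phi)^2$, its metric equation is \cite{KMT,CR}
\be
2b\,(\nabla_a\nabla_b\phi-g_{ab}\Box\phi)-a\,g_{ab}+2c\,\nabla_a\phi\nabla_b\phi=T_{ab}\>,\qquad c=a_{,X}-b_{,\phi}\>,\label{horn}
\ee
with two arbitrary functions $a(\phi,X)$ and $b(\phi,X)\ne0$. The dilaton equation follows from (\ref{horn}) wherever $\nabla\phi\ne0$. The integrable theories of \cite{KMT} are those with $c=0$. Contraction of (\ref{horn}) with $\nabla^b\phi$ gives
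\be
(T_{ab}-g_{ab}T)\nabla^b\phi=a\,\partial_a\phi+b\,\partial_aX\>.\label{contr}
\ee
In vacuum, then, $dX/d\phi=-a/b$. Let $X(\phi,M)$ be the solutions of this equation on a rectangle in the $(\phi,M)$ plane, where $M$ is any label for which $\mu=(b\,\partial_MX)^{-1}$ is positive. Then
\be
dM=\mu\,(a\,d\phi+b\,dX)\>,\qquad\partial_\phi\ln\mu\,\big|_M={c\over b}\>,\label{mu}
\ee
where the second relation expresses that the first one-form is closed.

For any function $M(v)$ the metric
\be
ds^2=-\mu^2X\,dv^2+2\mu\,dv\,d\phi\label{vaidya}
\ee
solves (\ref{horn}) with $T_{vv}=dM/dv$ and all other components zero. To check this, note that $g^{vv}=0$, $g^{v\phi}=1/\mu$, $g^{\phi\phi}=X$ and $\Gamma^\phi_{\phi\phi}=\partial_\phi\ln\mu$. The $\phi\phi$ component of (\ref{horn}) gives $T_{\phi\phi}=-2b\,\partial_\phi\ln\mu+2c=0$. The two components of (\ref{contr}) then give $T_{v\phi}=0$ and $T_{vv}=dM/dv$.

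For constant $M$ the Killing vector is $\xi=\partial_v$. A relabelling $M\to\tilde M(M)$ multiplies both $\mu$ and $\xi$ by $N=d\tilde M/dM$. Choosing a normalization is thus the same as choosing the label $M$. For a smooth pulse we obtain
\be
\int T_{vv}\,dv=M_{out}-M_{in}\label{smooth}
\ee
whatever the label. If the normalization is allowed to follow the mass through the pulse, every choice conserves energy. The uniqueness found in \cite{CFN} must therefore come from the way in which the energy of a thin shock is defined.

Let us make this definition explicit. The null vector $\ell=\partial_\phi$ has $\ell_a=\mu\,\partial_av$. The energy flux of the pulse through a line of constant $\phi$, measured with a vector $\eta$, is therefore $\int(\eta\cdot\ell)\,dM/\mu$. Moreover,
\be
\nabla_v\ell=-{\partial_\phi(\mu^2X)\over2\mu}\,\ell\>,
\ee
which contains no $dM/dv$. As the width of the pulse goes to zero, $\ell$ becomes parallel across it, and the shock acquires the well-defined momentum $-p\,\ell$, with
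\be
p=\int_{M_{in}}^{M_{out}}{dM\over\mu}=\int_{X_{in}}^{X_{out}}b\,dX\>.\label{p}
\ee
Thin limits of this kind, and junction conditions for the theories (\ref{horn}), have been studied in \cite{Bueno}. Since $\xi\cdot\ell=\mu$, the observers on the two sides measure
\be
E_{in}=\mu(\phi,M_{in})\,p\>,\qquad E_{out}=\mu(\phi,M_{out})\,p\>.\label{inout}
\ee

We allow the energy of the shock to be any combination $E=G(E_{in},E_{out})$, where $G$ is smooth and homogeneous of degree one, with $G(1,1)=1$. We require (\ref{law}) for all $M_{out}>M_{in}$ and at every value of $\phi$. Weak shocks give $f=M$ up to a constant. At fixed $\phi$, use $P=\int dM/\mu$ as the variable and denote $d/dP$ by a dot, so that $\dot M=\mu$. The law (\ref{law}) becomes
\be
M(P+p)-M(P)=p\,G\big(\mu(P),\mu(P+p)\big)\>.\label{func}
\ee
Write $G(1,1+\epsilon)=1+g_1\epsilon+g_2\epsilon^2+\ldots\,$. The terms of order $p^2$ and $p^3$ in (\ref{func}) are
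\be
\left(g_1-{1\over2}\right)\dot\mu=0\>,\qquad{\ddot\mu\over6}={g_1\ddot\mu\over2}+g_2\,{\dot\mu^2\over\mu}\>.
\ee
If $g_1\ne1/2$, then $\mu$ does not depend on $M$. If $g_1=1/2$, we substitute $d/dP=\mu\,\partial_M$ in the second equation and find $\mu\,\partial_M^2\mu+(q-1)(\partial_M\mu)^2=0$, where $q=2+12g_2$. The solution is
\be
\mu^q=\gamma_0(\phi)+\gamma_1(\phi)M\>,\label{power}
\ee
with $\mu^q$ read as $\ln\mu$ when $q=0$.

Conversely, suppose that (\ref{power}) holds. Where $\gamma_1=0$, both energies (\ref{inout}) equal $M_{out}-M_{in}$, and every rule works. Where $\gamma_1\ne0$, we have $dM\propto\mu^{q-1}d\mu$ and $dP\propto\mu^{q-2}d\mu$ with the same coefficient. Equation (\ref{func}) then holds exactly when $G$ agrees, on the pairs that occur, with
\be
G_q(u_1,u_2)=\int_{u_1}^{u_2}u^{q-1}du\ \bigg/\int_{u_1}^{u_2}u^{q-2}du\>.\label{mean}
\ee
These are among the means introduced by Stolarsky \cite{Stolarsky}. The values $q=2$, $1/2$ and $-1$ give the arithmetic, geometric and harmonic means.

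It remains to see when a relabelling can make $\mu$ independent of $M$. This happens exactly when $\partial_M\partial_\phi\ln\mu=0$, and by (\ref{mu}) the condition reads
\be
{\partial\over\partial X}\left({a_{,X}-b_{,\phi}\over b}\right)=0\>.\label{crit}
\ee
This completes our second result.

\medskip\noindent
{\it In the theories (\ref{horn}), a normalization and a rule $G$ conserve the energy of all shock waves if and only if either $\mu$ is independent of $M$, or (\ref{power}) holds for some constant $q$ and $G=G_q$ on the values that occur. The prescription of \cite{CFN}, in which $E_{in}$ or $E_{out}$ obeys (\ref{law}) by itself, can be realized if and only if (\ref{crit}) holds. The normalization is then unique up to a constant:}
\be
\xi^a\propto\exp\left(\int{c\over b}\,d\phi\right)\epsilon^{ab}\nabla_b\phi\>.\label{xi}
\ee

\noindent
Several consequences can be read off.
\begin{itemize}
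\item Under (\ref{crit}), the redefinition $d\tilde\phi=\mu(\phi)\,d\phi$ makes the right-hand side of (\ref{contr}) exact. The prescription of \cite{CFN} thus works only in the integrable theories of \cite{KMT}, up to a redefinition of the dilaton. They include the two-derivative theories, where (\ref{xi}) is the vector of \cite{Mann}.
\item In all the other theories one can still impose $E_{in}=E_{out}$ at a single value of $\phi$. However, (\ref{mu}) and (\ref{inout}) give $\partial_\phi\ln(E_{out}/E_{in})=(c/b)_{out}-(c/b)_{in}$. The two energies drift apart along the shock at a rate that no normalization can change.
\item For $L=\sqrt{-g}\,[\phi R+K(\phi,X)]$ we have $a=K$ and $b=-1$, so (\ref{crit}) requires $K$ to be linear in $X$. A term $(\nabla\phi)^4$ already violates it. But if $K$ is quadratic in $X$, then $dX/d\phi=K$ is a Riccati equation. With $M=-X(\phi_0)$ for a fixed $\phi_0$, its solution is fractional linear in $M$, and $\mu^{1/2}$ is linear in $M$. Hence $M_{out}-M_{in}=\sqrt{E_{in}E_{out}}$ exactly.
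\end{itemize}

We can now return to the model (\ref{model}). Here $b=-1/2$, and $a$ is half the sum of the last two terms in the bracket. The label (\ref{My}) corresponds to
\be
\mu={\beta\over2\lambda(e^{\beta\phi}-1)}\>,\qquad
M={\lambda\over\beta}(e^{\beta\phi}-1)-{\mu X\over2}\>,\qquad
-\xi^2=1-{\beta M\over\lambda(e^{\beta\phi}-1)}\>,
\ee
as one checks from (\ref{mu}). At infinity, $e^{\beta\phi}\to0$, we recover $\xi^2\to-y^2$. The unit normalization corresponds instead to
\be
\tilde M={2\lambda\over\beta}(y-1)\>,\qquad\tilde\mu={\mu\over y}\>,
\ee
and for it (\ref{inout}) reproduces (\ref{two}). Since $1/\tilde\mu$ is linear in $\tilde M$, this is the case $q=-1$ of (\ref{power}):
\be
\tilde M_{out}-\tilde M_{in}={2E_{in}E_{out}\over E_{in}+E_{out}}\>.
\ee
The standard normalization therefore does conserve energy in this model, both for smooth pulses and for shocks. What singles out the normalization of \cite{CFN} is the further demand that the two observers agree.

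As an application, let us see what these results imply for the Hawking temperature. In the theories (\ref{horn}) the horizon lies at $X=0$, and the surface gravity of (\ref{vaidya}) is $\mu\,\partial_\phi X/2$. Together with (\ref{mu}) this gives, for every normalization,
\be
T_H=-{\mu\,a\over4\pi b}\bigg|_{X=0}\>,\qquad dM=T_H\,dS\>,\qquad S=-4\pi\int^{\phi_h}b(\phi,0)\,d\phi\>.
\ee
For the model (\ref{model}) the entropy is $S=2\pi\phi_h$, and the two normalizations yield
\be
T_H={1\over2\pi}(\lambda+\beta M)\>,\qquad\tilde T_H={1\over2\pi}\left(\lambda+{\beta\tilde M\over2}\right).
\ee
The first is the temperature of \cite{CFN}. The second is the one measured by clocks at rest at infinity.

For a Lagrangian of any order, consider the black holes in $\F$ whose fields are regular on a bifurcate horizon. On a smooth family of them, (\ref{IW}) and the first law of \cite{IW} give $\theta=T_H\,dS$, where $S$ is the Wald entropy. Where $dS\ne0$, a normalization thus conserves energy within this family exactly when it makes $T_H$ a function of $S$ alone. This can always be arranged, and it is what was found in the example of \cite{Li}. There is no conflict with our first result, because for $k\ge2$ some bodies take a solution out of the family.

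In particular, the normalization $T_H=1$ makes $\theta$ exact, so $\Omega$ vanishes on the corresponding submanifold of $\hat\F$. A property of this kind was derived for Euclidean black holes in \cite{XX}. When $W=0$, the form $\Omega$ is nondegenerate on a space of dimension $k+1$, and the black holes can carry at most $(k+1)/2$ of the $k$ parameters. This agrees with the count in four-dimensional quadratic gravity \cite{LPPS}, where the static spherical solutions have five nontrivial parameters and those with a horizon have three.

Our purpose has been to find out how much a normalization of the Killing vector can do for energy conservation. For weak matter it suffices exactly when the static fields seen by matter depend on at most one parameter. For finite shocks in second-order dilaton gravity, it makes the energy independent of the observer exactly when (\ref{crit}) holds. Both statements are classical and local in the space of solutions, and we have not treated finite shocks in theories of higher order.

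\end{document}
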